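# A short proof of the split Birman exact sequence for the hyperelliptic Torelli group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle and Margalit proved Birman exact sequences for the hyperelliptic Torelli group and showed that they split. We deduce these theorems, in every genus, from one identity for the homology class of a lifted loop. Read modulo 2, the identity shows that the branch points are fixed. Read over the integers, it gives the kernel. Read modulo 4, it gives an explicit splitting.

## 1. Statements

Let $S$ be a closed oriented surface of genus $g$. Let $s$ be a hyperelliptic involution, with fixed set $W=\{w_1,\dots,w_{2g+2}\}$. A homeomorphism is *symmetric* if it preserves orientation and commutes with $s$. For a finite $s$-invariant set $Q$, let $\mathcal{SI}(S,Q)\le \operatorname{Mod}(S,Q)$ be the group of classes that have a symmetric representative and act trivially on $H_1(S,Q)$. Homology has integer coefficients, and $\mathcal{SI}(S)=\mathcal{SI}(S,\emptyset)$.

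**Theorem A** ([BM1, Theorem 1.1]). *For $g\ge0$ and $w\in W$, the forgetful map $\mathcal{SI}(S,w)\to\mathcal{SI}(S)$ is an isomorphism.*

Now let $P=\{p,s(p)\}$ with $p\notin W$. Let $X=(S\setminus W)/s$, a sphere with $2g+2$ punctures, and let $x\in X$ be the image of $p$. The group $F=\pi_1(X,x)$ is free on standard loops $\zeta_1,\dots,\zeta_{2g+1}$ around the first $2g+1$ punctures. On the subgroup $F^{\rm even}$ of words of even length there is a homomorphism
$$\epsilon:F^{\rm even}\to\mathbb Z^{2g+1},\qquad \zeta_i^{\pm1}\zeta_j^{\pm1}\mapsto e_i-e_j .$$

For $u\in F$, pushing $x$ around $u^{-1}$ gives an isotopy of $X$. It lifts to an isotopy of $S$ starting at the identity, whose end defines $\operatorname{Push}(u)\in\operatorname{Mod}(S,P)$. The inverse serves only to make $\operatorname{Push}$ a homomorphism.

**Theorem B** ([BM1, Theorem 1.2 and Corollary 1.3]). *For $g\ge1$, the sequence*
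$$1\longrightarrow\ker\epsilon\xrightarrow{\ \operatorname{Push}\ }\mathcal{SI}(S,P)\longrightarrow\mathcal{SI}(S)\longrightarrow1$$
*is split exact. In particular, $\mathcal{SI}(S,P)\cong\mathcal{SI}(S)\ltimes F_\infty$.*

### Previous work

Both theorems are due to Brendle and Margalit [BM1], and I know of no other proof of them. The later papers [BM2] and [BMP] quote the exact sequence from [BM1]. The first gives an algorithm for factoring elements of the kernel into Dehn twists. The second proves Hain's conjecture that $\mathcal{SI}(S)$ is generated by twists about symmetric separating curves. All numbering of and comments on [BM1] refer to the arXiv version of October 2011.

### What is new

The contribution is the proof. It replaces the separate arguments of [BM1] by consequences of the identity $(\star)$ in Section 2.

| Step | In [BM1] | Here |
|---|---|---|
| Theorem A | An argument in the hyperbolic plane, and a lemma referred to Arnol'd | $(\star)$ modulo 2 |
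| Kernel | Half-twists, their action on arcs computed from pictures, and an induction | $(\star)$ for an inner automorphism |
| Splitting | Passage to a bordered surface, Birman–Hilden for that surface, the product decomposition of the pure braid group, and the capping sequence | An explicit complement, checked by $(\star)$ modulo 4 |

The proof also supplies a parity statement that the original splitting argument needs, and it handles an exception in genus one. Both points are explained in Section 5.

Several ingredients are classical. Formula (1) below is Fox calculus [F] at $t=-1$, as in the usual topological model of the integral Burau representation [BM3, §2.1]. The argument modulo 2 is a version of Arnol'd's [A]. The complement is an algebraic form of the standard section "add a point near a puncture"; see [C].

### Background used

We use three classical facts, all of which are also assumed in [BM1]. We use no result proved in [BM1].

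**(I) The Birman exact sequence** ([B]; [FM, §4.2]). For $g\ge1$, the kernel of $\operatorname{Mod}(X,x)\to\operatorname{Mod}(X)$ is isomorphic to $F$ via $u\mapsto c_u$. Here $c_u$ is the push of $x$ around $u^{-1}$, and it acts on $F$ by $v\mapsto uvu^{-1}$.

**(II) The Birman–Hilden theorem** ([BH]; [MW, Theorem 2.1]). Suppose $\chi(S\setminus Q)<0$. If a symmetric homeomorphism is isotopic to the identity rel $Q$, then it is so through symmetric homeomorphisms. Such an isotopy fixes the finite set $W$ pointwise and descends to $X$. We use the same three cases as [BM1, §2]: $Q=\emptyset$ with $g\ge2$; $Q=P$ with $g\ge1$; and $Q=\{w\}$ with $g=1$.

**(III) Low genus** ([FM, §2.2]). For $g\le1$, the groups $\operatorname{Mod}(S)$ and $\operatorname{Mod}(S,w)$ act faithfully on $H_1(S)$.

By (III), both groups in Theorem A are trivial when $g\le1$. From now on $g\ge1$.

## 2. The identity

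**Homology.** Put $M=H_1(S,P)$ and $H=H_1(S)\subset M$. The standard loops are defined by arcs $\alpha_1,\dots,\alpha_{2g+1}$ from $x$ to the first $2g+1$ punctures, disjoint except at $x$. The loop $\zeta_i$ follows $\alpha_i$, circles the puncture positively, and returns. The preimage of $\alpha_i$ in $S$ is an arc $\beta_i$ from $p$ through $w_i$ to $s(p)$. Let $e_i=[\beta_i]\in M$.

The complement of the $\beta_i$ is the double cover of an open disc branched at one point, so it is an open disc. Thus $S$ has a cell structure with vertex set $P$, edges $\beta_i$, and one 2-cell. The cellular boundary of the 2-cell is zero, since $H_2(S)\ne0$. Hence:

- $e_1,\dots,e_{2g+1}$ is a basis of $M$;
- $H$ is spanned by the differences $e_i-e_j$, and $M=H\oplus\mathbb Ze_1$;
- $s$ acts on $M$ by $-1$, because it reverses each $\beta_i$.

For any $u\in F$, let $\epsilon(u)\in M$ be the class of the lift of $u$ starting at $p$. The lifts of $\zeta_i$ and $\zeta_i^{-1}$ are both homotopic in $S$ to $\beta_i$, so $\epsilon(\zeta_i^{\pm1})=e_i$. The lift of $u$ ends at $s^{|u|}(p)$, where $|u|$ is word length. Therefore
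$$\epsilon(uv)=\epsilon(u)+(-1)^{|u|}\epsilon(v).\tag{1}$$
So $\epsilon(\zeta_{i_1}^{\pm1}\zeta_{i_2}^{\pm1}\zeta_{i_3}^{\pm1}\cdots)=e_{i_1}-e_{i_2}+e_{i_3}-\cdots$. On $F^{\rm even}$ this is the map of Theorem B.

Let $\zeta_{2g+2}$ be a positive loop around the last puncture, namely the inverse of the product of the other $\zeta_i$ in a suitable order. Put $e_{2g+2}=\epsilon(\zeta_{2g+2})$. This word has odd length, so $e_{2g+2}-e_i\in H$ for all $i$. Also $e_{2g+2}\equiv e_1+\dots+e_{2g+1}\pmod 2$.

**Mapping classes.** A homeomorphism of $(X,x)$ permutes the punctures, so it preserves $F^{\rm even}$ and has a unique lift to $S$ fixing $p$. By (II) with $Q=P$, this identifies $\operatorname{Mod}(X,x)$ with the group of symmetric classes in $\operatorname{Mod}(S,P)$ that fix $p$. We make this identification throughout. Thus $f\in\operatorname{Mod}(X,x)$ acts on both $F$ and $M$, and $\epsilon(f(u))=f\epsilon(u)$.

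An element of $\mathcal{SI}(S,P)$ fixes $\partial e_1=[s(p)]-[p]$, so it fixes $p$. Hence $\mathcal{SI}(S,P)$ is exactly the kernel of the action of $\operatorname{Mod}(X,x)$ on $M$.

Let $\Phi:\operatorname{Mod}(X,x)\to\operatorname{Mod}(S)$ be the map that forgets $P$. Since $\operatorname{Push}(u)$ takes $p$ to $s^{|u|}(p)$, we have
$$c_u=s^{|u|}\operatorname{Push}(u),\qquad \Phi(c_u)=s^{|u|}.\tag{2}$$

If $f$ takes the $i$th puncture to the $j$th, then $f(\zeta_i)$ is conjugate to $\zeta_j$.

**Lemma.** *If $f\in\operatorname{Mod}(X,x)$ and $f(\zeta_i)=u\zeta_ju^{-1}$, then*
$$f e_i=(-1)^{|u|}e_j+2\epsilon(u).\tag{$\star$}$$

*Proof.* Apply (1) to both sides of $f(\zeta_i)\,u=u\,\zeta_j$. Since $f(\zeta_i)$ has odd length, this gives $fe_i-\epsilon(u)=\epsilon(u)+(-1)^{|u|}e_j$. ∎

## 3. Proofs of Theorems A and B

Let $G\le\operatorname{Mod}(X,x)$ be the subgroup that fixes every puncture.

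### Step 1. Modulo 2: the branch points are fixed

We claim:

**(a)** $\mathcal{SI}(S,P)\subset G$.

**(b)** For every $h\in\mathcal{SI}(S)$ there is $f\in G$ with $\Phi(f)\in\{h,sh\}$.

If $f$ permutes the punctures by $\pi$, then $(\star)$ gives $fe_i\equiv e_{\pi(i)}\pmod2$. In $M/2M$, the only nontrivial linear relation among $e_1,\dots,e_{2g+2}$ is that the sum of all of them is zero. In particular they are distinct, which proves (a).

For (b), if $g=1$ then $h=1$, and we take $f=1$. Let $g\ge2$. Project a symmetric representative of $h$ to $X$, and isotope it there to fix $x$. The isotopy lifts, so we obtain $f\in\operatorname{Mod}(X,x)$ with $\Phi(f)\in\{h,sh\}$. This $f$ acts on $H$ by $\pm1$. Applying it to $e_i-e_j$ gives
$$e_i+e_j+e_{\pi(i)}+e_{\pi(j)}\equiv0\pmod 2 .$$
Since $4<2g+2$, these terms must cancel in pairs. So $\pi$ preserves every two-element set $\{i,j\}$, and hence $\pi=1$. This proves (b).

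**Proof of Theorem A.** We may assume $g\ge2$. By (b), each $h\in\mathcal{SI}(S)$ has a symmetric representative fixing $W$ pointwise. Since $H_1(S,w)=H$, the map is surjective. It is injective by (II) with $Q=\emptyset$, because a symmetric isotopy to the identity fixes $w$. ∎

### Step 2. Over the integers: the kernel

Suppose $f\in\mathcal{SI}(S,P)$ and $\Phi(f)=1$. Then $f$ is trivial in $\operatorname{Mod}(X)$. For $g\ge2$ this is (II) with $Q=\emptyset$. For $g=1$, a symmetric representative fixes $w_1$ by (a) and is trivial in $\operatorname{Mod}(S,w_1)$ by (III), so (II) applies with $Q=\{w_1\}$. By (I), therefore, $f=c_u$ for a unique $u\in F$.

For any $u\in F$, the identity $(\star)$ says
$$c_ue_i=(-1)^{|u|}e_i+2\epsilon(u)\quad\text{for all } i.$$
In particular $c_u$ multiplies $e_1-e_2$ by $(-1)^{|u|}$. So $c_u$ acts trivially on $M$ if and only if $u$ is even and $\epsilon(u)=0$. For such $u$, (2) gives $c_u=\operatorname{Push}(u)$ and $\Phi(c_u)=1$.

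Thus $\operatorname{Push}$ maps $\ker\epsilon$ isomorphically onto the kernel of $\mathcal{SI}(S,P)\to\mathcal{SI}(S)$.

### Step 3. Modulo 4: the splitting

Let $a:F\to\mathbb Z$ be the exponent sum of $\zeta_1$ with respect to the basis $\zeta_1,\dots,\zeta_{2g+1}$. For $f\in G$, write $f(\zeta_2)=u\zeta_2u^{-1}$ and put
$$\lambda(f)=a(u).$$
This is well defined, because $u$ is unique up to right multiplication by a power of $\zeta_2$. It is a homomorphism $G\to\mathbb Z$: the conjugator for $f'f$ is $f'(u)u'$, and $a\circ f'=a$ because $f'$ sends each generator to a conjugate of itself. Clearly $\lambda(c_u)=a(u)$.

Each letter $\zeta_1^{\pm1}$ of $u$ contributes $\pm1$ to $a(u)$ and $\pm1$ to the $e_1$-coefficient of $\epsilon(u)$. So these two integers have the same parity, and $(\star)$ gives
$$\text{the $e_1$-coefficient of } fe_2\ \equiv\ 2\lambda(f)\pmod4 .\tag{3}$$

By (a), we may define the subgroup
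$$C=\{f\in\mathcal{SI}(S,P):\ f(\zeta_1)=\zeta_1,\ \lambda(f)=0\}.$$
We show that $\Phi:C\to\mathcal{SI}(S)$ is an isomorphism. Its inverse is then the required splitting.

*Injectivity.* By Step 2, an element of the kernel has the form $c_u$. It fixes $\zeta_1$, so $u=\zeta_1^k$ for some $k$. Then $k=\lambda(c_u)=0$.

*Surjectivity.* Given $h\in\mathcal{SI}(S)$, take $f\in G$ as in (b). Multiply $f$ by some $c_v$ to arrange $f(\zeta_1)=\zeta_1$. Then multiply by a power of $c_{\zeta_1}$ to arrange also $\lambda(f)=0$. Now $fe_1=e_1$, and by (2) we still have $\Phi(f)\in\{h,sh\}$.

If $\Phi(f)=sh$, then $f$ acts on $H$ by $-1$, so
$$fe_2=e_1-(e_2-e_1)=2e_1-e_2 .$$
This contradicts (3). Hence $\Phi(f)=h$. So $f$ acts trivially on $H\oplus\mathbb Ze_1=M$, and $f\in C$.

Finally, $\ker\epsilon$ is a normal subgroup of the finitely generated free group $F^{\rm even}$. It contains $\zeta_1^2$, and it has infinite index because $\epsilon(\zeta_1\zeta_2)\ne0$. It is therefore free of countably infinite rank. This completes the proof of Theorem B. ∎

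## 4. The bordered surface

In [BM1], the splitting is deduced from a product decomposition for a bordered surface. We did not need that decomposition, but it also follows from (3).

Let $\Delta$ be an $s$-invariant disc with $\Delta\cap W=\{w_1\}$, and let $S'=S\setminus\operatorname{int}\Delta$. Define $\mathcal{SI}(S')$ using symmetric homeomorphisms that fix $\partial S'$ pointwise and act trivially on $H_1(S')=H$. Let $T\in\mathcal{SI}(S')$ be the boundary twist.

**Corollary** ([BM1, Theorem 4.2]). *For $g\ge1$, we have $\mathcal{SI}(S')\cong\mathcal{SI}(S)\times\mathbb Z$. The first projection is induced by inclusion, and the second factor is $\langle T\rangle$.*

*Proof.* Choose $P$ and $\beta_1$ inside $\Delta$. Extending by the identity on $\Delta$ gives a map that fixes $e_1$ and acts trivially on $H$. This defines a homomorphism $j:\mathcal{SI}(S')\to\mathcal{SI}(S,P)$.

The kernel of the capping map $\operatorname{Mod}(S')\to\operatorname{Mod}(S,w_1)$ is $\langle T\rangle$ [FM, Proposition 3.19]. By Theorem A, the kernel of $\Phi j$ is therefore $\langle T\rangle$.

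To see that $\Phi j$ is onto, represent $h\in\mathcal{SI}(S)$ by a symmetric homeomorphism fixing $w_1$. Isotope its quotient, rel the branch points, to be the identity on $\Delta/s$. The lift is then the identity or $s$ on $\Delta$. In the second case, a symmetric isotopy rotating $\Delta$ by $\pi$ makes it the identity there.

By (3), $\lambda$ takes even values on $\mathcal{SI}(S,P)$. The curve $\partial\Delta$ double covers $\partial(\Delta/s)$, and the twist about the latter curve is $c_{\zeta_1}^{\pm1}$. So $j(T)=c_{\zeta_1}^{\pm2}$, and the homomorphism $\tfrac12\lambda j:\mathcal{SI}(S')\to\mathbb Z$ sends $T$ to $\pm1$. Hence $(\Phi j,\tfrac12\lambda j)$ is the required isomorphism. ∎

## 5. Two remarks on the original argument

**Parity is needed.** The proof of [BM1, Theorem 4.2] embeds $\mathcal{SI}(S')$ in the pure braid group $PB_{2g+1}$ and uses the fact that this group splits over its centre. However, $T$ maps to the *square* of a generator of the centre. A subgroup of $\mathbb Z\times\Gamma$ that meets $\mathbb Z$ in $2\mathbb Z$ need not split over $2\mathbb Z$, as $\langle(1,1)\rangle\le\mathbb Z\times\mathbb Z/2$ shows.

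That argument is complete once one knows that a retraction onto the centre takes even values on $\mathcal{SI}(S')$. This follows from the theorem that the level four braid group is generated by squares of pure braids ([BM3], where the case of an odd number of strands is credited to Yu). In our proof the necessary parity is the congruence (3).

**Genus one.** Theorem 3.2 of [BM1] identifies the kernel of forgetting $P$, on the whole symmetric mapping class group, with $F$. For $g=1$ that kernel is larger. On $\mathbb R^2/\mathbb Z^2$ with $s=-1$ and $p=(\tfrac14,0)$, it contains translation by $(\tfrac12,0)$, which has order two and exchanges the points of $P$. Theorem B is unaffected, because Step 1(a) excludes such elements from $\mathcal{SI}(S,P)$.
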